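\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\pmod}[1]{\,\,(\mathrm{mod}\,{#1})}

\title{Primes over quadratic polynomials via Vaughan's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hardy--Littlewood formula for primes $n^2+h\le X$, with an arbitrary logarithmic saving, for almost all $h\le X^{1/2-\nu}$ whenever $|\nu|\le 1/1000$. This gives a short proof of the main theorem of Grimmelt, Merikoski, Pandey and Pascadi, and sharpens it for small $\nu$. The argument does not use Harman's sieve, automorphic forms or Vorono\"i summation.
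\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

No polynomial in one variable of degree at least two is known to take infinitely many prime values. For $n^2+h$ the Hardy--Littlewood conjecture predicts an asymptotic formula with the constant
\[
\SSS_h=\prod_p\frac{1-\varrho_h(p)/p}{1-1/p},\qquad
\varrho_h(d)=\#\{r \pmod d: r^2+h\equiv0 \pmod d\}.
\]
Baier and Zhao \cite{BZ1,BZ2} confirmed the prediction for primes up to $X$ and almost all $h\le H$, provided that $X^{1/2+\eps}\le H\le X/2$.

When $H$ is below $X^{1/2}$, the numbers $n^2+h$ with $h\le H$ form a thin set. Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} were the first to enter this range. For $H=X^{1/2-\nu}$ they obtained the predicted formula up to a factor $1+O(\nu)$. We give a simpler argument, which also removes this factor when $\nu$ is small. Throughout, $n$ and $h$ are positive integers.

\begin{theorem}\label{thm:main}
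Let $H=X^{1/2-\nu}$ with $|\nu|\le 1/1000$. For every $A>0$,
\[
\sum_{h\le H}\bigg|\sum_{n^2+h\le X}\Lambda(n^2+h)-\SSS_hX^{1/2}\bigg|\ll_A\frac{HX^{1/2}}{(\log X)^A}.
\]
\end{theorem}

Together with a standard upper bound for large $\nu$, this yields \cite[Theorem 1.1]{GMPP} in full.

\begin{theorem}\label{thm:GMPP}
Let $\nu,C>0$ and $H=X^{1/2-\nu}$, with $X$ large in terms of $\nu$. Apart from $O_C(H/(\log X)^C)$ values of $h\le H$, we have
\[
\sum_{n^2+h\le X}\Lambda(n^2+h)=(1+O(\nu))\SSS_hX^{1/2},
\]
where the constant in $O(\nu)$ is absolute. If $H=X^{1/2-o(1)}$, the same holds with $o(1)$ in place of $O(\nu)$.
\end{theorem}

We have not optimized the constant $1/1000$. The other results of \cite{GMPP}, including the lower bound for $H\ge X^{2/5}$, are not treated here. No statement from \cite{GMPP} is used in our proofs.

\subsection{Sketch of the proof}
Attach bounded weights $\gamma_h$ to the shifts and put $a_k=\sum_{b^2+h=k}\gamma_h$, where $b\asymp X^{1/2}$. Suppose that $\gamma$ has small sums over all arithmetic progressions. We show that the following sums are then small.
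\begin{itemize}
\item Type I sums $\sum_d\lambda_d\sum_ma_{dm}$, with $d$ somewhat below $X^{1/2}$.
\item Type I sums with $d=up$, where $u$ is small and the prime $p$ may be slightly \emph{larger} than $X^{1/2}$.
\item Type II sums $\sum_m\sum_{n\sim N}\alpha_m\beta_na_{mn}$, for $X^{1/200}\le N\le X^{1/2-1/200}$.
\end{itemize}
These ranges are wide enough for Vaughan's identity, so $\sum_k\Lambda(k)a_k$ is small. A classical exponential sum estimate shows that the error term in Theorem \ref{thm:main}, as a function of $h$, has small sums over progressions. We may therefore take $\gamma$ to be the normalized error term itself, and this bounds its mean square.

In \cite{GMPP} the Type II range ends at $H^{1/2}\approx X^{1/4}$. It is obtained from Vorono\"i summation for binary quadratic forms and a major arc model for the squares. The gap up to $X^{1/2}$ is then handled by Harman's sieve, a factorable Type I estimate and a spectral estimate for divisor sums. We replace the Vorono\"i argument by an elementary shift of variables, which reaches almost $X^{1/2}$. This is the main source of the simplification. The deepest results we quote are Weil's bound for Kloosterman sums, the Siegel--Walfisz theorem and Heath-Brown's quadratic large sieve.

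Several ingredients come from earlier work. The weights $\gamma_h$ and the first Cauchy--Schwarz step in Section \ref{sec:II} are as in \cite{GMPP}. So is the chain of Poisson summation, Cauchy--Schwarz, Poisson summation and reciprocity in Section \ref{sec:Iprime}, which we specialize to prime moduli and finish with Weil's bound. Weyl sums for quadratic roots to prime moduli were studied, for fixed $h$, by Duke, Friedlander and Iwaniec \cite{DFI}. Lemma \ref{lem:sing} follows \cite[Section 5]{BZ1}. Lemma \ref{lem:mean} is a variant of the Barban--Davenport--Halberstam theorem for general sequences (compare \cite[Theorem 0]{BFI}). Section \ref{sec:AP} is Vinogradov's method for $\sqrt p$ modulo one \cite{Vin}; see also \cite{Balog,Harman,Tolev}. The shift in Section \ref{sec:II} is a form of Weyl--van der Corput differencing. Its application here and Lemma \ref{lem:disp} appear to be new.

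\subsection*{AI statement}
This paper was written by an AI model and has not been refereed.

\section{Set-up and arithmetic information}

\subsection{Notations and parameters}
We write $e(x)=e^{2\pi ix}$, and $n\sim N$ for $N<n\le2N$. The distance from $x$ to $\Z$ is $\|x\|$, and $p$ is always a prime. The constants $A$ and $\eps$ are arbitrarily large and arbitrarily small respectively. They may change between occurrences, and implied constants may depend on them.

The main parameter is a large number $B$, the size of the variable that is squared. We set
\begin{equation}\label{eq:params}
\LL=\log B,\quad \delta=\tfrac1{400},\quad B^{1-\delta}\le H\le B^{1+\delta},\quad U=B^{0.01},\quad V=5B^{1.01}.
\end{equation}

Let $\chi_h=\left(\frac{-4h}{\cdot}\right)$. This is a non-principal character modulo $4h$, and $\varrho_h(p)=1+\chi_h(p)$ for all $p$. Hence
\begin{equation}\label{eq:Ssize}
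\SSS_h=\prod_p\Big(1-\frac{\chi_h(p)}{p-1}\Big)\asymp\frac1{L(1,\chi_h)}\gg\frac1{\log 4h}.
\end{equation}
We work with the truncated series
\[
\SSS_h^*=\sum_{d\le\sqrt H}\frac{\mu(d)\chi_h(d)}{\varphi(d)}\ll\log H.
\]

Put $\varrho^*(d)=\max_c\varrho_c(d)$. Counting roots modulo prime powers gives $\varrho^*(d)\le2\tau(d)s$, where $s^2$ is the largest square dividing $d$. Summing over $d=s^2d'$, we get
\begin{equation}\label{eq:rhostar}
\sum_{d\le x}\tau(d)^2\varrho^*(d)\ll x(\log 2x)^{O(1)}.
\end{equation}

\subsection{Balanced weights and the sequence $a_k$}

\begin{definition}
A sequence $(\gamma_h)$, depending on $B$ and $H$, is \emph{balanced} if it is supported on $1\le h\le H$, satisfies $|\gamma_h|\le1$, and for every $A$
\[
\sum_{\substack{h\le y\\ h\equiv c\pmod q}}\gamma_h\ll_A H\LL^{-A}\qquad\text{uniformly in }y,q,c.
\]
\end{definition}

From now on $\gamma$ is balanced, and implied constants may depend on those in this definition. We put
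\[
a_k=\sum_{b\sim B}\gamma_{k-b^2},\qquad \Gamma(c;d)=\sum_{h\equiv c\pmod d}\gamma_h,\qquad \widehat\gamma(\theta)=\sum_h\gamma_he(h\theta).
\]
Then $a_k$ is supported on $B^2<k\le5B^2$, and $a_k\ll1+H/B$.

\subsection{Arithmetic information}
The first three propositions feed into Vaughan's identity. Note that $\sum_ma_{dm}=\sum_{b\sim B}\Gamma(-b^2;d)$.

\begin{proposition}[Type I information]\label{prop:I}
We have
\begin{align}
\sum_{d\le B^{0.95}}\frac{\tau(d)}d\sum_{c\pmod d}(1+\varrho_c(d))|\Gamma(c;d)|&\ll H\LL^{-A},\label{eq:I1}\\
\sum_{d\le B^{0.95}}\tau(d)\sum_{b\sim B}|\Gamma(-b^2;d)|&\ll BH\LL^{-A}.\label{eq:I2}
\end{align}
\end{proposition}

\begin{proposition}[Type I information with a large prime]\label{prop:Iprime}
If $|\lambda_{u,p}|\le1$, then
\[
\sum_{u\le U}\ \sum_{B^{0.9}<p\le V}\lambda_{u,p}\sum_ma_{upm}\ll BH\LL^{-A}.
\]
\end{proposition}

\begin{proposition}[Type II information]\label{prop:II}
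If $B^{0.01}\le N\le B^{0.99}$, $|\alpha_m|\le1$ and $|\beta_n|\le\tau(n)$, then
\[
\sum_m\sum_{n\sim N}\alpha_m\beta_na_{mn}\ll BH\LL^{-A}.
\]
\end{proposition}

The fourth provides the balanced sequence that we need. Define
\[
E_h=E_h(B)=\sum_{b\sim B}\Lambda(b^2+h)-B\SSS_h^*\qquad(h\le H),
\]
so that $E_h\ll B\LL$.

\begin{proposition}[The error term in progressions]\label{prop:AP}
Uniformly in $y\le H$ and in $q,c$,
\[
\sum_{\substack{h\le y\\ h\equiv c\pmod q}}E_h\ll BH\LL^{-A}.
\]
\end{proposition}

\subsection{Sketch of Type II treatment}
Cauchy--Schwarz in $m$ leads to a sum of $\gamma_{h_1}\overline{\gamma_{h_2}}$ over triples $(m,b_1,b_2)$, where $h_i=mn_i-b_i^2$. The substitution
\[
(m,b_1,b_2)\longmapsto(m+2b_1sx+n_1s^2x^2,\ b_1+n_1sx,\ b_2+sv)
\]
does not change $h_1$. If $v/x$ is a good approximation to $\sqrt{n_1n_2}$, it also keeps $h_2$ of size $O(H)$ for $s$ in a long range $s\le S$. We average over $s$ and remove $\gamma_{h_1}$ by Cauchy--Schwarz.

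The new value of $h_2$ contains a term $2n_2s\ell$. Here $\ell$ depends on $(b_1,b_2)$ and runs over about $T=H/(NS)$ consecutive integers. Summing over $\ell$ therefore averages $\gamma$ along progressions of difference $2n_2(s-s')$, and these averages are small for most differences.

We gain as soon as $S$ and $T$ are both large. Minkowski's theorem gives $S\gg\sqrt{H/N}$, and $T$ is large unless $\sqrt{n_1n_2}$ is very close to a fraction with small denominator. This is why $N$ can be almost as large as $H$.

\section{Preliminaries}

\subsection{Classical estimates}
Vaughan's identity \cite[Proposition 13.4]{IK} states that, for $Y,Z\ge1$ and $k>Z$,
\begin{equation}\label{eq:vaughan}
\Lambda(k)=\sum_{\substack{u\mid k\\u\le Y}}\mu(u)\log\frac ku-\sum_{\substack{uv\mid k\\u\le Y,\ v\le Z}}\mu(u)\Lambda(v)+\sum_{\substack{uv\mid k\\u>Y,\ v>Z}}\mu(u)\Lambda(v).
\end{equation}
We use the Siegel--Walfisz theorem for both $\Lambda$ and $\mu$, with moduli $q\le(\log x)^A$ and error $O(x(\log x)^{-A})$. We also need the following.

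\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(i)] \cite[Lemma 2.2]{Vau} If $(a,q)=1$, $|\theta-a/q|\le q^{-2}$ and $1\le Q\le H$, then
\[
\sum_{d\le Q}\min(H/d,\|d\theta\|^{-1})\ll(H/q+Q+q)\log(2Qq).
\]
\item[(ii)] \cite[Theorem 2.2]{GK} If $f$ is real and $|f''|\asymp\lambda>0$ on an interval $I$ of length $O(M)$, where $M\ge1$, then $\sum_{m\in I}e(f(m))\ll M\lambda^{1/2}+\lambda^{-1/2}$.
\item[(iii)] \cite[Theorem A.6]{GK} Let $\psi(x)=\{x\}-1/2$. For finitely many $w_k\ge0$ and $x_k\in\R$, and any $J\ge1$,
\[
\sum_kw_k\psi(x_k)\ll\frac1J\sum_kw_k+\sum_{1\le j\le J}\frac1j\Big|\sum_kw_ke(jx_k)\Big|.
\]
\item[(iv)] (Weil's bound \cite[Corollary 11.12]{IK} and completion.) For integers $a,b$ and $k\ne0$, and any interval $I$,
\[
\sum_{\substack{n\in I\\(n,k)=1}}e\Big(\frac{an+b\overline n}k\Big)\ll\Big(1+\frac{|I|}{|k|}\Big)|k|^{1/2+\eps}(b,k)^{1/2}.
\]
\end{enumerate}
\end{lemma}

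\subsection{The singular series}
For $M\ge1$ and $|\alpha_d|,|\beta_h|\le1$ we have
\begin{equation}\label{eq:HB}
\sum_{d\le M}\sum_{h\le H}\alpha_d\beta_h\chi_h(d)\ll H^\eps(MH^{1/2}+M^{1/2}H).
\end{equation}
With $(MH)^\eps$ in place of $H^\eps$ this is \cite[Corollary 4]{HB}, which settles the case $M\le H^3$. If $M>H^3$, apply Cauchy--Schwarz in $d$. The sum $\sum_{d\le M}\chi_{h_1}\chi_{h_2}(d)$ is $O(H^2)$ unless $h_1h_2$ is a square. So the square of the left side is $\ll M(MH^{1+\eps}+H^4)\ll M^2H^{1+\eps}$.

\begin{lemma}\label{lem:sing}
We have $\sum_{h\le H}|\SSS_h-\SSS_h^*|\ll H^{0.96}$.
\end{lemma}

\begin{proof}
For an interval $I\subset(M,2M]$ with $M\ge\sqrt H$, let $\Sigma_h(I)=\sum_{d\in I}\mu(d)\chi_h(d)/\varphi(d)$. By \eqref{eq:HB},
\[
\sum_{h\le H}|\Sigma_h(I)|\ll H^{3/4+\eps}\log M.
\]
Hence the dyadic blocks with $\log M\le H^{1/10}$ contribute $O(H^{0.95+\eps})$.

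If $\log M>H^{1/10}$, use $d/\varphi(d)=\sum_{l\mid d}\mu^2(l)/\varphi(l)$ to write
\[
\Sigma_h(I)=\sum_l\frac{\mu(l)\chi_h(l)}{l\varphi(l)}\sum_{\substack{lm\in I\\(m,l)=1}}\frac{\mu(m)\chi_h(m)}m.
\]
The inner sum is always $O(1)$. For $l\le(\log M)^2$ it is $O((\log M)^{-2})$ by Siegel--Walfisz, since $4hl\le4(\log M)^{12}$. Thus $\Sigma_h(I)\ll(\log M)^{-2}$, and these blocks contribute $O(H^{-1/10})$ for each $h$.

In particular $\sum_d\mu(d)\chi_h(d)/\varphi(d)$ converges. Its value is $\SSS_h$: insert $d^{-s}$, pass to the Euler product, and let $s\to0^+$.
\end{proof}

\subsection{A mean value estimate}
Define
\[
\VV(d)=\int_0^1|\widehat\gamma(\theta)|^2\min(H/d,\|d\theta\|^{-1})\rd\theta.
\]

\begin{lemma}\label{lem:mean}
With $Q=4HB^{-\delta/4}$ we have $\sum_{d\le Q}\tau(d)\VV(d)\ll H^2\LL^{-A}$.
\end{lemma}

\begin{proof}
Since $\VV(d)\le H^2/d$, Cauchy--Schwarz allows us to drop $\tau(d)$. Let $W=\LL^{A+1}$. By Dirichlet's theorem, each $\theta$ satisfies $|\theta-a/q|\le W/(qH)$ with $(a,q)=1$ and $q\le H/W$.

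If $q>W$, Lemma \ref{lem:classical}(i) gives $\sum_{d\le Q}\min(H/d,\|d\theta\|^{-1})\ll H\LL^{-A}$. This suffices because $\int_0^1|\widehat\gamma|^2\le H$.

The remaining $\theta$ have measure $O(W^2/H)$, and for them the sum over $d$ is trivially $O(H\LL)$. Splitting $h$ into classes modulo $q$ and summing by parts gives $\widehat\gamma(\theta)\ll WH\LL^{-A'}$ for every $A'$, as $\gamma$ is balanced. Take $A'$ large.
\end{proof}

\section{Proof of Proposition \ref{prop:I}}
For $d\le H$ we have
\[
\sum_{c\pmod d}|\Gamma(c;d)|^2=\int_0^1|\widehat\gamma(\theta)|^2\sum_{|j|\le H/d}e(jd\theta)\rd\theta\ll\VV(d).
\]
Also $\sum_c(1+\varrho_c(d))^2\le4d\varrho^*(d)$, since $\sum_c\varrho_c(d)=d$. By Cauchy--Schwarz in $c$ and then in $d$, the left side of \eqref{eq:I1} is
\[
\ll\Big(\sum_{d\le B^{0.95}}\frac{\tau(d)^2\varrho^*(d)}d\Big)^{1/2}\Big(\sum_{d\le B^{0.95}}\VV(d)\Big)^{1/2}.
\]
Now \eqref{eq:I1} follows from \eqref{eq:rhostar} and Lemma \ref{lem:mean}. It implies \eqref{eq:I2}, because $-b^2\equiv c\pmod d$ has $O(\varrho_c(d)B/d)$ solutions $b\sim B$. \qed

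\section{Proof of Proposition \ref{prop:Iprime}}\label{sec:Iprime}

\subsection{A mean square of Weyl sums}
Let
\[
W_{u,t}(h,p)=\sum_{\substack{\omega\pmod p\\u^2\omega^2+h\equiv0\pmod p}}e\Big(\frac{t\omega}p\Big).
\]
The trivial bound for the sum in the next lemma is $HP^2$, which is about $B^3$ in the critical range.

\begin{lemma}\label{lem:disp}
Let $B^{0.9}\le P\le V$, $1\le u\le U$, $1\le|t|\le5B^{0.025}$ and $|\lambda_p|\le1$. Then
\[
\mathcal D:=\sum_{h\le H}\Big|\sum_{p\sim P}\lambda_pW_{u,t}(h,p)\Big|^2\ll B^{2.85}.
\]
\end{lemma}

\begin{proof}
Insert the weight $\phi(h/2H)$, where $\phi(x)=(\sin\pi x/\pi x)^2$, and extend the sum to $h\in\Z$. Recall that $\widehat\phi(\xi)=(1-|\xi|)_+$. On expanding the square, the terms $p_1=p_2$ give $O(HP)$.

Let $p_1\ne p_2$ and $q=p_1p_2$. Combine the two roots into one root modulo $q$ and apply Poisson summation in $h$. This gives
\begin{multline*}
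\sum_h\phi\Big(\frac h{2H}\Big)W_{u,t}(h,p_1)\overline{W_{u,t}(h,p_2)}\\
=\frac{2H}q\sum_\ell\Big(1-\frac{2H|\ell|}q\Big)_+\sum_{\omega\pmod q}e\Big(\frac{-\ell u^2\omega^2+t(p_2-p_1)\omega}q\Big).
\end{multline*}
Only $|\ell|\le L:=2P^2/H$ contribute. Since $t(p_2-p_1)$ is coprime to $q$, the Gauss sum vanishes if $(\ell,q)>1$, and in particular if $\ell=0$. Otherwise, with $k=4u^2\ell$, it equals
\[
\epsilon_q\sqrt q\,\Big(\frac{-\ell}q\Big)\,e\Big(\frac{\overline k\,t^2(p_2-p_1)^2}q\Big),
\]
where $\epsilon_q$ is $1$ or $i$ according as $q\equiv1$ or $3\pmod 4$. By the reciprocity $\overline k/q+\overline q/k\equiv1/(kq)\pmod 1$, the last exponential is
\[
e\Big(\frac{t^2(p_2-p_1)^2}{kq}\Big)\,e\Big(\frac{-t^2(p_1\overline{p_2}+p_2\overline{p_1}-2)}k\Big).
\]
Therefore
\begin{equation}\label{eq:D}
\mathcal D\ll HP+\frac HP\sum_{0<|\ell|\le L}(P+|\Sigma_\ell|),
\end{equation}
where
\begin{gather*}
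\Sigma_\ell=\sum_{\substack{p_1,p_2\sim P\\(p_1p_2,k)=1}}\lambda_{p_1}\overline{\lambda_{p_2}}\,\epsilon_{p_1p_2}\Big(\frac{-\ell}{p_1p_2}\Big)\Phi(p_1,p_2)\,e\Big(\frac{-t^2(p_1\overline{p_2}+p_2\overline{p_1})}k\Big),\\
\Phi(x,y)=\frac P{\sqrt{xy}}\Big(1-\frac{2H|\ell|}{xy}\Big)_+e\Big(\frac{t^2(x-y)^2}{kxy}\Big).
\end{gather*}
The term $P$ in \eqref{eq:D} pays for restoring $p_1=p_2$ in $\Sigma_\ell$. For fixed $y\sim P$, the function $\Phi(\cdot,y)$ is bounded by $1$ and has total variation $O(t^2)$ on $[P,2P]$.

Fix the class of $p_2$ modulo $4$, so that $\epsilon_{p_1p_2}$ depends only on $p_1$. Apply Cauchy--Schwarz in $p_1$, and let $p_1$ run over all $n\sim P$ coprime to $k$. Partial summation and Lemma \ref{lem:classical}(iv) give
\begin{align*}
|\Sigma_\ell|^2&\ll P\sum_{\substack{p,p'\sim P\\(pp',k)=1}}\bigg|\sum_{\substack{n\sim P\\(n,k)=1}}\Phi(n,p)\overline{\Phi(n,p')}\,e\Big(\frac{-t^2((\overline p-\overline{p'})n+(p-p')\overline n)}k\Big)\bigg|\\
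&\ll B^\eps Pt^2\big(|k|^{1/2}+P|k|^{-1/2}\big)\sum_{p,p'\sim P}(t^2(p-p'),k)^{1/2}.
\end{align*}
As $|k|\le P^2$, the last sum is $O(B^\eps|t|P^2)$. Hence
\[
\Sigma_\ell\ll B^\eps|t|^{3/2}P^{3/2}\big(|k|^{1/4}+P^{1/2}|k|^{-1/4}\big).
\]
Inserting this in \eqref{eq:D}, we obtain
\[
\mathcal D\ll HP+P^2+B^\eps|t|^{3/2}\big(u^{1/2}P^3H^{-1/4}+P^{5/2}H^{1/4}\big).
\]
By \eqref{eq:params}, every term is $O(B^{2.83})$.
\end{proof}

\subsection{Poisson summation}
Let $0\le w\le1$ be smooth, supported in $[1,2]$ and equal to $1$ on $[1+B^{-\delta},2-B^{-\delta}]$, with $w^{(j)}\ll_jB^{j\delta}$. In the sum of Proposition \ref{prop:Iprime} we replace the condition $b\sim B$ by the weight $w(b/B)$. By the divisor bound this costs $O(B^{1-\delta+\eps}H)$. We may also restrict to one dyadic range $p\sim P$, with $B^{0.9}\le P\le V$.

Since $p\nmid u$, Poisson summation and the Chinese remainder theorem give
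\[
\sum_{b:\ up\mid b^2+h}w\Big(\frac bB\Big)=\frac B{up}\sum_{\substack{r\pmod u\\r^2+h\equiv0\pmod u}}\sum_t\widehat w\Big(\frac{tB}{up}\Big)e\Big(\frac{t\overline pr}u\Big)W_{u,t}(h,p).
\]
The terms with $|t|>T_u:=uPB^{2\delta-1}$ are negligible, and $T_u\le5B^{0.025}$. So it remains to bound
\[
\sum_{u\le U}\frac B{uP}\sum_{r\pmod u}\ \sum_{|t|\le T_u}\bigg|\sum_{h\equiv-r^2\pmod u}\gamma_h\sum_{p\sim P}\lambda_pW_{u,t}(h,p)\bigg|,
\]
where $|\lambda_p|\le1$, and $\lambda_p$ may depend on $u,r,t$.

By Cauchy--Schwarz and Lemma \ref{lem:disp}, the terms with $t\ne0$ contribute
\[
\ll U^2B^{2\delta}(HB^{2.85})^{1/2}\ll B^{1.96},
\]
which is acceptable since $BH\ge B^{1.9975}$. For $t=0$ we have $W_{u,0}(h,p)=1+\chi_h(p)$. The part $1$ contributes
\[
\ll B\sum_{u\le U}\frac1u\sum_{r\pmod u}|\Gamma(-r^2;u)|\ll BH\LL^{-A}
\]
by \eqref{eq:I1}. By \eqref{eq:HB}, the part $\chi_h(p)$ contributes
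\[
\ll UB^{1+\eps}(H^{1/2}+HP^{-1/2})\ll B^{0.6}H. \qed
\]

\section{Proof of Proposition \ref{prop:II}}\label{sec:II}

\subsection{First Cauchy--Schwarz}
Only $m\le5B^2/N$ contribute. By Cauchy--Schwarz in $m$ it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{n_1,n_2\sim N}\tau(n_1)\tau(n_2)|\CC(n_1,n_2)|\ll NH^2\LL^{-A},\qquad
\CC(n_1,n_2)=\sum_ma_{mn_1}\overline{a_{mn_2}}.
\end{equation}
We have $\sum_m|a_{mn_1}|\ll BH/N$ and $a_k\ll1+H/B$. This gives the trivial bound
\begin{equation}\label{eq:trivial}
\CC(n_1,n_2)\ll B^\delta H^2/N.
\end{equation}

\subsection{Exceptional pairs}
Given $n_1,n_2$, put $D=n_1n_2$ and define a norm on $\R^2$ by
\[
|(x,v)|_*=\max\Big(\frac NB|x|,\ \frac BH|v-x\sqrt D|\Big).
\]
Let $(x,v)$ be a shortest non-zero vector of $\Z^2$ in this norm, and let $\lambda$ be its length. The vector is primitive. The unit ball has area $4H/N$, so $\lambda\le\sqrt{N/H}<1$ by Minkowski's theorem. Put
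\begin{equation}\label{eq:ST}
S=\lfloor1/\lambda\rfloor,\qquad T=\frac H{NS},\qquad\text{so that}\qquad \frac{\lambda H}N\le T\le2\sqrt{\frac HN}.
\end{equation}
Let $R=B^{\delta/4}$, and call $(n_1,n_2)$ \emph{exceptional} if $T<R$.

For an exceptional pair we have $\lambda<RN/H$, that is,
\[
|x|<RB/H,\qquad|v-x\sqrt D|<RN/B<1.
\]
So $x\ne0$, and we may assume $x\ge1$. Then $v\ll xN$ and $D-v^2/x^2\ll RN^2/(xB)$. The number of possible integers $D$ is therefore
\[
\ll\sum_{1\le x\le RB/H}xN\Big(1+\frac{RN^2}{xB}\Big)\ll N^2R^2\Big(\frac{B^2}{NH^2}+\frac NH\Big)\ll N^2B^{-3\delta/2},
\]
where we used $B^{4\delta}\le N\le B^{1-4\delta}$. By the divisor bound and \eqref{eq:trivial}, the exceptional pairs contribute $O(NH^2B^{-\delta/2+\eps})$ to \eqref{eq:goal}. This is acceptable.

\subsection{The shift}
Fix a pair that is not exceptional, and write $\CC=\CC(n_1,n_2)$. For $b,m\in\Z$ put
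\[
f_b(m)=\gamma_{mn_1-b^2},\qquad g_b(m)=\gamma_{mn_2-b^2}.
\]
Then $\CC=\sum_{b_1,b_2\sim B}\sum_mf_{b_1}(m)\overline{g_{b_2}(m)}$ and $\sum_m|f_b(m)|^2\ll H/N$. For every $j\in\Z$,
\begin{equation}\label{eq:inv}
f_{b+n_1j}(m+2bj+n_1j^2)=f_b(m),\qquad g_{b+n_2j}(m+2bj+n_2j^2)=g_b(m).
\end{equation}

Let $\kappa=\sqrt{n_1/n_2}$. If $(b_1,b_2)$ contributes to $\CC$, then $|n_2b_1^2-n_1b_2^2|\le2NH$, so that $b_1-\kappa b_2\ll H/B$. For $1\le s\le S$ we have $|(sx,sv)|_*\le1$. Hence
\[
sv\ll B,\qquad n_1sx-\kappa sv=\kappa s(x\sqrt D-v)\ll H/B.
\]
It follows that, for a suitable absolute constant $c_1$, all contributing pairs lie in the translate by $(n_1sx,sv)$ of
\[
\Omega=\{(b_1,b_2)\in\Z^2:\ |b_2|\le c_1B,\ |b_1-\kappa b_2|\le c_1H/B\}.
\]
Make this translation, apply the first identity in \eqref{eq:inv} with $j=sx$, and average over $s$. We get the exact formula
\begin{equation}\label{eq:shift}
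\CC=\sum_{(b_1,b_2)\in\Omega}\sum_mf_{b_1}(m)\,\frac1S\sum_{s\in I(b_1,b_2)}\overline{g_{b_2+sv}(m+2b_1sx+n_1s^2x^2)}.
\end{equation}
Here $I(b_1,b_2)$ is the set of $1\le s\le S$ with $b_1+n_1sx\sim B$ and $b_2+sv\sim B$. It is an interval.

Now write
\[
b_2=r+n_2y\quad(0\le r<n_2),\qquad\ell=xb_1-vy.
\]
By the second identity in \eqref{eq:inv},
\begin{equation}\label{eq:key}
g_{b_2+sv}(m+2b_1sx+n_1s^2x^2)=g_{r+sv}\big((m-2ry-n_2y^2)+2s\ell+n_1s^2x^2\big).
\end{equation}
Note that the inner bracket is a translate of $m$ which does not depend on $s$.

We next count the points of $\Omega$ with given $r$ and $\ell$. Fix $r$. Since $\kappa n_2=\sqrt D$, the points satisfy $y\ll B/N$ and $b_1-\kappa r-y\sqrt D\ll H/B$. So the difference $(y',b')$ of any two of the vectors $(y,b_1)$ has $|(y',b')|_*\ll1$. The corresponding values of $\ell$ differ by
\[
xb'-vy'=x(b'-y'\sqrt D)-(v-x\sqrt D)y'\ll\lambda H/N\le T.
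\]
If this difference is zero, then $(y',b')$ is an integer multiple of the primitive vector $(x,v)$, and there are $O(1/\lambda)=O(S)$ possibilities. We conclude that
\begin{equation}\label{eq:count}
\text{$\ell$ lies in an interval $J_r$ of length $O(T)$ and takes each value $O(S)$ times.}
\end{equation}

\subsection{Second Cauchy--Schwarz}
For $1\le s\le S$, the indicator function of $I(b_1,b_2)$ equals $\int_0^1K(\phi)e(-s\phi)\rd\phi$, where $K$ depends on $b_1,b_2$ and $|K(\phi)|\le\min(S,\|\phi\|^{-1})$. This majorant has integral $O(\LL)$. So \eqref{eq:shift}, \eqref{eq:key} and Cauchy--Schwarz in $m$ give
\[
\CC\ll\LL\Big(\frac HN\Big)^{1/2}\sup_\phi\sum_{(b_1,b_2)\in\Omega}\mathcal A_\phi(r,\ell)^{1/2},
\]
where
\[
\mathcal A_\phi(r,\ell)=\sum_{m\in\Z}\Big|\frac1S\sum_{s\le S}e(s\phi)\,g_{r+sv}(m+2s\ell+n_1s^2x^2)\Big|^2.
\]
Now use \eqref{eq:count} and Cauchy--Schwarz in $(r,\ell)$. Since $T\ge1$ and $NST=H$, we get
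\begin{equation}\label{eq:C2}
|\CC|^2\ll\LL^2\,\frac{H^2}N\,\sup_\phi\ S\sum_{0\le r<n_2}\sum_{\ell\in J_r}\mathcal A_\phi(r,\ell).
\end{equation}

Let $\widehat g_b(\xi)=\sum_mg_b(m)e(m\xi)$. Apply Parseval's identity in $m$, expand the square, and sum the geometric series in $\ell$. Uniformly in $\phi$,
\[
\sum_{\ell\in J_r}\mathcal A_\phi(r,\ell)\ll\frac1{S^2}\sum_{s,s'\le S}\int_0^1\big(|\widehat g_{r+sv}(\xi)|^2+|\widehat g_{r+s'v}(\xi)|^2\big)\min\big(T,\|2(s-s')\xi\|^{-1}\big)\rd\xi.
\]
The quantity
\[
|\widehat g_b(\xi)|=\Big|\sum_{h\equiv-b^2\pmod{n_2}}\gamma_he(h\xi/n_2)\Big|
\]
depends only on $b$ modulo $n_2$. By orthogonality,
\[
\sum_{b\pmod{n_2}}|\widehat g_b(\xi)|^2\le\frac{\varrho^*(n_2)}{n_2}\sum_{0\le a<n_2}\Big|\widehat\gamma\Big(\frac{\xi+a}{n_2}\Big)\Big|^2.
\]
Sum over $r$, and substitute $\theta=(\xi+a)/n_2$ and $j=|s-s'|$. This gives
\[
S\sum_r\sum_{\ell\in J_r}\mathcal A_\phi(r,\ell)\ll\varrho^*(n_2)\sum_{0\le j<S}\int_0^1|\widehat\gamma(\theta)|^2\min\big(T,\|2jn_2\theta\|^{-1}\big)\rd\theta.
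\]
The term $j=0$ is at most $TH\ll H^{3/2}N^{-1/2}$, by \eqref{eq:ST}. For $j\ge1$ put $d=2jn_2$. Then
\[
d\le4NS=4H/T\le4H/R=Q,
\]
with $Q$ as in Lemma \ref{lem:mean}. In particular $T\le4H/d$, so the integral is at most $4\VV(d)$.

Inserting these bounds in \eqref{eq:C2} and summing over the non-exceptional pairs, we obtain
\[
\sum_{n_1,n_2}\frac{|\CC(n_1,n_2)|^2}{\varrho^*(n_2)}\ll\LL^2H^2\Big(H^{3/2}N^{1/2}+\sum_{d\le Q}\tau(d)\VV(d)\Big)\ll H^4\LL^{-A}
\]
by Lemma \ref{lem:mean}. Finally, $\sum_{n_1,n_2\sim N}\tau(n_1)^2\tau(n_2)^2\varrho^*(n_2)\ll N^2\LL^{O(1)}$ by \eqref{eq:rhostar}. So \eqref{eq:goal} follows by Cauchy--Schwarz. \qed

\section{Proof of Proposition \ref{prop:AP}}\label{sec:AP}

\subsection{Vinogradov's exponential sum}
The following estimate is classical. We include the proof because we need a linear twist.

\begin{lemma}\label{lem:vino}
Let $\theta\in\R$ and $B^{-0.01}\le\beta\le B^{0.01}$, and let $I\subset(B^2,4B^2]$ be an interval. Then
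\[
\sum_{k\in I}\Lambda(k)e(\theta k+\beta\sqrt k)\ll B^{1.8}.
\]
\end{lemma}

\begin{proof}
Put $G=\beta B$ and use \eqref{eq:vaughan} with $Y=Z=B^{1/2}$. After partial summation, the first two terms give sums over $k=dm$ with $d\le B$, in which $m$ runs over an interval of numbers of size $M=B^2/d$. The phase has second derivative $\asymp G/M^2$ in $m$. By Lemma \ref{lem:classical}(ii) these sums total $O(B^\eps(BG^{1/2}+B^2G^{-1/2}))$, which is acceptable.

The third term gives $O(\LL^2)$ bilinear sums over $m\sim M$, $n\sim N$, $mn\in I$. Their coefficients are $O(B^\eps)$, and by symmetry we may assume $B^{1/2}\ll N\le M$ and $MN\asymp B^2$. Apply Cauchy--Schwarz in $m$. For $n_1\ne n_2$ the phase $\theta m(n_1-n_2)+\beta\sqrt m(\sqrt{n_1}-\sqrt{n_2})$ has second derivative $\asymp G|n_1-n_2|/(NM^2)$. By Lemma \ref{lem:classical}(ii), the square of the bilinear sum is
\[
\ll B^{4+\eps}\big(N^{-1}+G^{1/2}M^{-1}+G^{-1/2}\big)\ll B^{3.51}.\qedhere
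\]
\end{proof}

\subsection{Comparing the main terms}
Since $E_h\ll B\LL$, we may assume that $q\le\LL^{A+1}$. We also take $1\le c\le q$. Let
\[
\Sigma=\sum_{\substack{h\le y\\h\equiv c\pmod q}}\sum_{b\sim B}\Lambda(b^2+h).
\]
Put $k=b^2+h$, and replace the condition $b\sim B$ by $b>0$, $B^2<k\le4B^2$. This costs $O(H(1+H/B)\LL)$. For given $k$, the variable $b$ runs over $[\sqrt{k-y},\sqrt k)$. Counting the $b\equiv r\pmod q$ in this interval, we find that up to the same error $\Sigma$ equals
\[
\sum_{r\pmod q}\sum_{\substack{B^2<k\le4B^2\\k\equiv r^2+c\pmod q}}\Lambda(k)\bigg(\frac{\sqrt k-\sqrt{k-y}}q+\psi\Big(\frac{r-\sqrt k}q\Big)-\psi\Big(\frac{r-\sqrt{k-y}}q\Big)\bigg).
\]

To the terms with $\psi$ apply Lemma \ref{lem:classical}(iii) with $J=B^{0.01}$, and detect the congruence by additive characters. We are left with sums
\[
\sum_k\Lambda(k)e(\theta k+\beta\sqrt{k-z}),\qquad\beta=j/q,\quad z\in\{0,y\}.
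\]
The factor $e(\beta(\sqrt{k-z}-\sqrt k))$ has total variation $O(\beta H/B)=O(B^{0.02})$. By partial summation and Lemma \ref{lem:vino}, each such sum is $O(B^{1.82})$. So the terms with $\psi$ total $O(qB^{1.99})$, which is acceptable.

In the remaining term, $\sqrt k-\sqrt{k-y}=y/(2\sqrt k)+O(H^2/B^3)$. The Siegel--Walfisz theorem now shows that, up to $O(BH\LL^{-A})$,
\begin{equation}\label{eq:mainterm}
\Sigma=\frac{By}{q\varphi(q)}\#\{r\pmod q:(r^2+c,q)=1\}=\frac{By}q\sum_{d\mid q}\frac{\mu(d)\chi_c(d)}{\varphi(d)}.
\end{equation}

On the other hand, let $d$ be odd and square-free. If $d\nmid q$, then $\chi_h(d)$ sums to zero over any $d$ consecutive terms of the progression $h\equiv c\pmod q$. If $d\mid q$, then $\chi_h(d)=\chi_c(d)$ on this progression. As $q\le\sqrt H$, it follows that
\[
\sum_{\substack{h\le y\\h\equiv c\pmod q}}\SSS_h^*=\frac yq\sum_{d\mid q}\frac{\mu(d)\chi_c(d)}{\varphi(d)}+O(\sqrt H).
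\]
Multiply by $B$ and subtract from \eqref{eq:mainterm}. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Balanced weights}
We first show that every balanced $\gamma$ satisfies
\begin{equation}\label{eq:orth}
\sum_{h\le H}\gamma_hE_h=\sum_k\Lambda(k)a_k-B\sum_h\gamma_h\SSS_h^*\ll BH\LL^{-A}.
\end{equation}
The function $h\mapsto\chi_h(d)$ has period $d$, and $1/\varphi(d)\le\tau(d)/d$. So the sum involving $\SSS_h^*$ is acceptable by \eqref{eq:I1}. To the sum over $k$ we apply \eqref{eq:vaughan} with $Y=U$ and $Z=V$.

In the first term of \eqref{eq:vaughan} we have $\log(k/u)=\log(b^2/u)+O(H/B^2)$. The error contributes $O(H^2\LL/B)$, and the rest is bounded by \eqref{eq:I2}.

In the second term, the part with $v\le B^{0.9}$ has moduli $d=uv\le B^{0.91}$ and coefficients at most $\log d$ in size, so \eqref{eq:I2} applies. The primes $v>B^{0.9}$ are covered by Proposition \ref{prop:Iprime}. The higher prime powers $v>B^{0.9}$ contribute
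\[
\ll B^{2+\delta}\sum_{u\le U}\frac1u\sum_{\substack{v=p^j>B^{0.9}\\j\ge2}}\frac{\Lambda(v)}v\ll B^{1.6}.
\]

The third term gives
\[
\sum_{m>V}\Lambda(m)\sum_{n>U}\Big(\sum_{u\mid n,\ u>U}\mu(u)\Big)a_{mn}.
\]
Here $B^{0.01}<n\le5B^2/V=B^{0.99}$, so Proposition \ref{prop:II} applies after a dyadic decomposition. This proves \eqref{eq:orth}.

\subsection{Conclusion}
Choose an absolute constant $c_0$ with $|E_h|\le c_0B\LL$. By Proposition \ref{prop:AP}, the real sequence $\gamma_h=E_h/(c_0B\LL)$, $1\le h\le H$, is balanced. With this choice \eqref{eq:orth} gives $\sum_{h\le H}E_h^2\ll B^2H\LL^{-A}$ for every $A$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:L1}
\sum_{h\le H}|E_h(B)|\ll BH\LL^{-A}.
\end{equation}

Now let $H=X^{1/2-\nu}$ with $|\nu|\le1/1000$, and choose $J$ with $2^J\asymp(\log X)^{A+1}$. For large $X$, each $B=2^{-j}\sqrt X$ with $1\le j\le J$ satisfies \eqref{eq:params}. The conditions $n^2+h\le X$ and $n\le\sqrt X$ differ for $O(1+H/\sqrt X)$ values of $n$. Therefore
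\[
\sum_{n^2+h\le X}\Lambda(n^2+h)-\SSS_h^*\sqrt X=\sum_{1\le j\le J}E_h(2^{-j}\sqrt X)+O\Big(\frac{\sqrt X}{(\log X)^A}\Big).
\]
Sum the absolute values over $h\le H$, and apply \eqref{eq:L1} and Lemma \ref{lem:sing}. \qed

\section{Proof of Theorem \ref{thm:GMPP}}

Suppose first that $|\nu|\le1/1000$. By \eqref{eq:Ssize} and Theorem \ref{thm:main} with $A=2C+1$, the relative error is at most $(\log X)^{-C}$ for all but $O_C(H/(\log X)^C)$ values of $h\le H$. This proves the first assertion for $0<\nu\le1/1000$, and also the assertion for $H=X^{1/2-o(1)}$.

For $\nu>1/1000$ it suffices to show that
\begin{equation}\label{eq:upper}
\sum_{n^2+h\le X}\Lambda(n^2+h)\ll\SSS_h\sqrt X\qquad\text{for every }h\le\sqrt X,
\end{equation}
with an absolute constant. Uniform bounds of this kind are due to Granville and Mollin \cite{GM}; we give the short argument. Put $\Pi=\exp(\sum_{p\le X}\chi_h(p)/p)$, so that $\Pi\gg1/\log X$.

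We have $\varrho_h(p)\le\min(2,p-1)$. By Brun's sieve \cite[Theorem 2.2]{HR}, the number of $n\le\sqrt X$ for which $n^2+h$ has no prime factor below $X^{1/4}$ is
\[
\ll\sqrt X\prod_{p<X^{1/4}}\Big(1-\frac{\varrho_h(p)}p\Big)\ll\frac{\sqrt X}{\Pi\log X}.
\]
Powers of primes below $X^{1/4}$ contribute $O(X^{1/4}\log X)$ to \eqref{eq:upper}. In view of \eqref{eq:Ssize}, it remains to check that $L(1,\chi_h)\ll\Pi$.

The function $r=1*\chi_h$ is multiplicative and $0\le r\le\tau$. The hyperbola method and Shiu's bound \cite{Shiu} for such functions give
\[
XL(1,\chi_h)+O(\sqrt{hX})=\sum_{n\le X}r(n)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{r(p)}p\Big)\ll X\Pi.
\]
Since $\sqrt{h/X}\le X^{-1/4}\ll\Pi$, the claim follows. \qed

\begin{thebibliography}{99}

\bibitem{BZ1} S. Baier and L. Zhao, Primes in quadratic progressions on average, \emph{Math. Ann.} 338 (2007), 963--982.

\bibitem{BZ2} S. Baier and L. Zhao, On primes in quadratic progressions, \emph{Int. J. Number Theory} 5 (2009), 1017--1035.

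\bibitem{Balog} A. Balog, On the fractional part of $p^\theta$, \emph{Arch. Math.} 40 (1983), 434--440.

\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, Primes in arithmetic progressions to large moduli, \emph{Acta Math.} 156 (1986), 203--251.

\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, Equidistribution of roots of a quadratic congruence to prime moduli, \emph{Ann. of Math.} 141 (1995), 423--441.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{GM} A. Granville and R. A. Mollin, Rabinowitsch revisited, \emph{Acta Arith.} 96 (2000), 139--153.

\bibitem{GMPP} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, Primes and the M\"obius function over quadratic polynomials, arXiv:2610.41356 (2026).

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

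\bibitem{Harman} G. Harman, On the distribution of $\sqrt p$ modulo one, \emph{Mathematika} 30 (1983), 104--116.

\bibitem{HB} D. R. Heath-Brown, A mean value estimate for real character sums, \emph{Acta Arith.} 72 (1995), 235--275.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem{Shiu} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, \emph{J. Reine Angew. Math.} 313 (1980), 161--170.

\bibitem{Tolev} D. I. Tolev, On a theorem of Bombieri--Vinogradov type for prime numbers from a thin set, \emph{Acta Arith.} 81 (1997), 57--68.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.

\bibitem{Vin} I. M. Vinogradov, A general property of prime number distribution (in Russian), \emph{Mat. Sbornik} 7 (1940), 365--372.

\end{thebibliography}

\end{document}
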